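\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\bangle#1{\langle #1 \rangle}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Aut{\operatorname{Aut}}
\def\Cl{\operatorname{Cl}}
\def\WDiv{\operatorname{WDiv}}
\def\Der{\operatorname{Der}}
\def\Lie{\operatorname{Lie}}
\def\rk{\operatorname{rk}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
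\def\fa{{\mathfrak a}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fq{{\mathfrak q}}

\begin{document}

\title[Automorphisms and torus actions of arbitrary complexity]
{The automorphism group of a variety \\ with torus action of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the automorphism group of a normal complete variety with
a torus action of any complexity $c$. All root spaces are computed in
terms of a quotient of the action. For varieties lying over a hyperplane
arrangement, this describes the roots and their multiplicities
combinatorially. Moreover, for every dimension and every complexity of a
maximal torus, we classify the root systems that occur for the semisimple
part, both among all varieties and among the rational ones. For instance,
the horizontal part of the root system has rank at most $3c$ and at most
$2(c+1)(c+2)$ elements, and both bounds are sharp for $c \ge 1$.
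\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complete variety over an algebraically closed field
$\KK$ of characteristic zero. Two basic invariants of the algebraic group
$\Aut(X)^0$ are its roots with respect to a torus $T$ and, for maximal
$T$, the root system $\Phi$ of its semisimple part. What is known about
them depends on the complexity $c = \dim(X) - \dim(T)$. In the toric
case $c=0$, the roots were determined by Demazure~\cite{De1}, see also
Cox~\cite{Co}, and all components of $\Phi$ are of type $A$. For rational
varieties with $c=1$, Arzhantsev, Hausen, Herppich and
Liendo~\cite[Theorems~5.5 and~7.2]{AHHL} obtained the roots from
\emph{Demazure $P$-roots}, which are solutions to linear conditions given
by an integral matrix $P$. They also split $\Phi$ into a vertical part
with components of type $A$ and a horizontal part, which is one of
\begin{equation}
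\label{eq:six}
\emptyset, \qquad A_1, \qquad A_1 \oplus A_1, \qquad
A_2, \qquad A_3, \qquad B_2.
\end{equation}
For surfaces, Hausen and Hummel~\cite{HH} refined this to a description of
the group $\Aut(X)^0$. In higher complexity, the vertical roots are known
from~\cite{Li,ALS}. Ilten and S\"u\ss~\cite{IS} describe tangent bundles
by means of a quotient and make their sections explicit in complexity one.
For smooth $X$ of Picard number one, Ghirlanda and Hausen~\cite{GH}
give a sharp bound on $\dim(T)$.

In this paper we remove the assumptions on complexity and rationality from
the two theorems of~\cite{AHHL}. We work with the maximal orbit quotient
$Y$ of~\cite{HS,HHW}, recalled in Section~\ref{sec:quot}. Let $\ZZ^s$ be
the character lattice of $T$. The prime divisors of $X$ with infinite
general isotropy give vectors $d'_1, \ldots, d'_m \in \ZZ^s$. The other
invariant prime divisors lie over prime divisors of $Y$, and only
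finitely many of these, $C_0, \ldots, C_r$, matter. Division with
remainder assigns to each $\alpha \in \ZZ^s$ a divisor $D(\alpha)$ on $Y$
and a subset $I(\alpha) \subseteq \{0,\ldots,r\}$. The following is
Theorem~\ref{thm:roots}; if $\Cl(Y)$ is not finitely generated, then
derivations of the Cox ring are to be read as in
Definition~\ref{def:der}.

\begin{introthm}
Let a torus act effectively on a normal complete variety $X$. For
$0 \ne \alpha \in \ZZ^s$, the root space of $\Aut(X)$ of degree $\alpha$
is isomorphic to
\begin{enumerate}
\item
$\Gamma(Y,D(\alpha))$, if one of the $\bangle{\alpha,d_k'}$ equals $-1$
and the others are nonnegative,
\item
the space of derivations of degree $[D(\alpha)]$ of the Cox ring of $Y$
which annihilate the equations of the $C_i$ with $i \notin I(\alpha)$, if
all $\bangle{\alpha,d_k'}$ are nonnegative,
\item
zero, in the remaining cases.
\end{enumerate}
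\end{introthm}

For general $Y$, this reduces the problem to linear algebra on $Y$. The
answer becomes combinatorial for the \emph{arrangement varieties}, where
$Y = \PP_c$ and the $C_i$ are hyperplanes in arbitrary position. These
comprise the rational varieties of complexity one and the general
arrangement varieties of~\cite{HHW}. In Section~\ref{sec:dem} we extend
the Demazure $P$-roots to this class. Theorem~\ref{thm:arr} shows that
they yield all roots, and it computes the multiplicities.

Sections~\ref{sec:semi} and~\ref{sec:occur} treat the semisimple part for
arbitrary $X$. The list~\eqref{eq:six} turns out to be the first instance
of a single inequality. Define a function $\kappa$ on root systems,
additive under direct sums, by the following table.
\begin{equation}
\label{eq:kappa}
\begin{array}{ccccccccccccc}
A_1 & A_2 & A_{n \ge 3} & B_{n \ge 2} & C_3 & C_4 & C_{n \ge 5}
& D_{n \ge 4} & G_2 & F_4 & E_6 & E_7 & E_8
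\\
\hline
1/2 & 1 & n-2 & n-1 & 3 & 6 & 3n-5 & n-2 & 3 & 11 & 10 & 20 & 49
\end{array}
\end{equation}
We summarize Theorems~\ref{thm:bound} and~\ref{thm:occur}.

\begin{introthm}
Let $X$ be a normal complete variety on which a maximal torus of
$\Aut(X)$ acts with complexity $c$. Then
$\Phi = \Phi^{\rm vert} \oplus \Phi^{\rm hor}$ holds with
$$
\Phi^{\rm vert} \ \cong \ \bigoplus_{D \in \Cl(X)} A_{m_D-1},
\qquad\qquad
\kappa(\Phi^{\rm hor}) \ \le \ c,
$$
where $m_D$ counts the prime divisors of class $D$ with infinite general
isotropy. Conversely, every root system $\Psi$ with $\kappa(\Psi) \le c$
is the horizontal part for some smooth rational projective variety whose
maximal torus has complexity $c$.
\end{introthm}

Theorem~\ref{thm:occur} also prescribes the dimension. It determines all
quadruples $(\Phi^{\rm vert},\Phi^{\rm hor},\dim(T),c)$ that occur, and
all that occur for rational varieties. In contrast to~\cite{AHHL}, no
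equations for $X$ are available here. We use the local structure theorem
of Brion, Luna and Vust~\cite{BLV} instead. Maximality of the torus is
essential, as it rules out horizontal simple factors with very small
orbits.

In Section~\ref{sec:appl} we read off $\Phi^{\rm hor}$ from the defining
data of an arrangement variety and derive the bounds stated in the
abstract. We also show that a normal complete variety with semisimple
$\Aut(X)^0$ and no projective space as a direct factor satisfies
$\rk \Aut(X) \le \frac{3}{4}\dim(X)$, with equality exactly for products
of four-dimensional quadrics.

\tableofcontents

\section{Torus actions and their quotients}
\label{sec:quot}

This section fixes the notation and collects known facts. Throughout, $X$
is a normal complete variety with an effective action of a torus $T$ of
dimension $s$ and complexity $c$. We identify characters and one-parameter
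subgroups of $T$ with elements of $\ZZ^s$. A rational function $f$ is
\emph{homogeneous of degree} $w$ if $f(t \cdot x) = t^w f(x)$ holds, and a
lower index $w$ indicates the part of degree $w$. By completeness, we have
$\Gamma(X,\mathcal{O})_w = 0$ for $w \ne 0$, and every rational function
with an invariant divisor is homogeneous. By~\cite{Su}, the invariant
affine open subsets cover $X$.

The group $\Aut(X)^0$ is algebraic, and its Lie algebra $\fa$ consists of
the global vector fields~\cite{MO}. Let $\fa_\alpha \subseteq \fa$ be the
space of vector fields shifting degrees by $\alpha$. The \emph{roots} are
the $\alpha \ne 0$ with $\fa_\alpha \ne 0$; up to the usual choice of
sign, these are the nonzero weights of the adjoint representation. By
Chevalley's theorem, $\Aut(X)^0$ is an extension of an abelian variety by
its largest connected linear subgroup $\Aut(X)^{\rm lin}$. Hence, for
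$\alpha \ne 0$, the elements of $\fa_\alpha$ are nilpotent elements of the
Lie algebra of $\Aut(X)^{\rm lin}$ and generate $\GG_a$-actions. A vector
field is \emph{vertical} if it annihilates $\KK(X)^T$, and
\emph{horizontal} otherwise.

\begin{remark}
\label{rem:blanchard}
We use Blanchard's lemma~\cite[Theorem~7.2.1]{Br}: if
$\varphi \colon X' \to X$ is proper with
$\varphi_*\mathcal{O}_{X'} = \mathcal{O}_X$, then any action of a connected
algebraic group on $X'$ descends uniquely to $X$. It applies to every
proper birational morphism onto our normal $X$. It also implies
$\Aut(X_1 \times X_2)^0 = \Aut(X_1)^0 \times \Aut(X_2)^0$ for complete
varieties.
\end{remark}

Let $E_1, \ldots, E_m \subseteq X$ be the prime divisors with infinite
general isotropy group. There are primitive vectors $d_k' \in \ZZ^s$, whose
one-parameter subgroups fix $E_k$ pointwise, such that
\begin{equation}
\label{eq:ordE}
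\ord_{E_k}(f) \ = \ \bangle{w,d_k'}
\qquad \text{for all } 0 \ne f \in \KK(X)_w.
\end{equation}
Indeed, take a primitive one-parameter subgroup $d$ fixing $E_k$
pointwise, and let $q$ be its weight on the conormal line at the generic
point. Then $\bangle{w,d} = q \ord_{E_k}(f)$ holds, and $q = \pm 1$
because all degrees occur. We write $\theta_k$ for the vector field of
$d_k'$. Thus $\theta_k(f) = \ord_{E_k}(f)f$ for homogeneous $f$.

\begin{construction}
\label{constr:quot}
Compare~\cite{HS,HHW}. Let $D$ run through the invariant prime divisors
different from the $E_k$. A \emph{maximal orbit quotient} is a normal
variety $Y$ with $\KK(Y) = \KK(X)^T$ such that the restrictions of the
valuations $\ord_D$ to $\KK(Y)$ are, up to positive multiples, exactly the
valuations $\ord_C$ of the prime divisors $C \subseteq Y$. Such a $Y$
exists. Set
$$
\pi^*C \ := \ \sum l_D D,
\qquad \text{summed over the $D$ with }
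\ord_D \vert_{\KK(Y)} = l_D \ord_C .
$$
Then $\div_X(g) = \pi^* \div_Y(g)$ holds for $g \in \KK(Y)^*$. We call $C$
\emph{critical} if $\pi^*C$ is not a prime divisor. There are only finitely
many critical divisors.
\end{construction}

\begin{proof}
Each $D$ meets an invariant affine open set $U$ with only finite isotropy
groups, and its image in the geometric quotient $U/T$ is a prime divisor.
So $\ord_D$ restricts to a multiple of a divisorial valuation. Choose an
invariant open subset $Y_1 \times T \subseteq X$ with $Y_1$ affine. The
$D$ meeting it correspond to the prime divisors of $Y_1$, and only finitely
many $D$ miss it. After removing a suitable hypersurface from $Y_1$, none
of the valuations given by the $D$ missing $Y_1 \times T$ has a center on
$Y_1$. Take a normal completion of $Y_1$ on which each of them belongs to a
prime divisor, and remove all other boundary divisors.
\end{proof}

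\begin{construction}
\label{constr:data}
Fix $Y$ and a homomorphism $\ZZ^s \to \KK(X)^*$, $w \mapsto \chi^w$, with
$\chi^w$ of degree $w$. Choose distinct prime divisors
$C_0, \ldots, C_r$ on $Y$, including the critical ones, such that every
$\div(\chi^w)$ is supported on the $\pi^*C_i$ and the $E_k$. We obtain
prime divisors $D_{ij}$, integers $l_{ij} \ge 1$ and vectors
$d_{ij} \in \ZZ^s$ by writing
$$
\pi^*C_i \ = \ \sum_{j=1}^{n_i} l_{ij}D_{ij},
\qquad\qquad
\div(\chi^w) \ = \ \sum_{i,j} \bangle{w,d_{ij}}D_{ij}
+ \sum_k \bangle{w,d_k'}E_k.
$$
\end{construction}

\section{Homogeneous vector fields}
\label{sec:fields}

We compute $\fa_\alpha$ from the data of Construction~\ref{constr:data}.
The torus need not be maximal. The divisor $D(\alpha)$ below is familiar
from the theory of polyhedral divisors~\cite{AH}, and the set $I(\alpha)$
is modelled on the derivations of~\cite[Section~4]{AHHL}.

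\begin{definition}
\label{def:DI}
For $\alpha \in \ZZ^s$, set
$$
b_i(\alpha) := \min_j
\left\lfloor \frac{\bangle{\alpha,d_{ij}}}{l_{ij}} \right\rfloor,
\qquad
\varrho_{ij}(\alpha) := \bangle{\alpha,d_{ij}} - b_i(\alpha)l_{ij} \ge 0,
\qquad
D(\alpha) := \sum_i b_i(\alpha)C_i.
$$
Let $I(\alpha)$ be the set of those $i$ admitting an index $j_i$,
necessarily unique, with
$$
\varrho_{ij_i}(\alpha) \ = \ l_{ij_i}-1,
\qquad\qquad
\varrho_{ij}(\alpha) \ \ge \ l_{ij} \quad \text{for all } j \ne j_i.
$$
\end{definition}

\begin{definition}
\label{def:der}
For a Weil divisor $D$ on $Y$, let $\Der(Y,D)$ be the vector space of pairs
$(\xi,\lambda)$, where $\xi$ is a $\KK$-derivation of $\KK(Y)$ and
$\lambda \colon \WDiv(Y) \to \KK(Y)$ is an additive map such that
$$
\lambda(\div(g)) = \xi(g)/g \ \text{ for } g \in \KK(Y)^*,
\qquad
\lambda(C) \in \Gamma(Y,D+C) \ \text{ for all prime divisors } C.
$$
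\end{definition}

\begin{remark}
\label{rem:cox}
Suppose that $\Cl(Y)$ is finitely generated. Then $\Der(Y,D)$ is the space
of derivations $\partial$ of degree $[D]$ of the Cox ring $\mathcal{R}(Y)$.
To see this, fix a quotient $F$ of homogeneous elements having divisor $D$.
The correspondence is
$$
\partial(g) \ = \ F\xi(g) \ \text{ for } g \in \KK(Y),
\qquad\quad
\partial(h) \ = \ Fh\,\lambda(\div(h)) \ \text{ for homogeneous } h \ne 0.
$$
Given $(\xi,\lambda)$, the second formula satisfies the Leibniz rule, and it
is additive because of $\partial(gh) = F\xi(g)h + g\partial(h)$. The
condition on $\lambda(C)$ says that the equation of $C$ is sent into
$\mathcal{R}(Y)$, and these equations generate $\mathcal{R}(Y)$. Finally,
$\lambda(C) = 0$ means that $\partial$ annihilates the equation of $C$.
\end{remark}

\begin{theorem}
\label{thm:roots}
Let $0 \ne \alpha \in \ZZ^s$.
\begin{enumerate}
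\item
Suppose $\bangle{\alpha,d_k'} < 0$ for some $k$. Then
$\fa_\alpha = \Gamma(X,E_k)_\alpha \cdot \theta_k$ consists of vertical
vector fields. This space is isomorphic to $\Gamma(Y,D(\alpha))$ if
$\bangle{\alpha,d_k'} = -1$ and $\bangle{\alpha,d_{k'}'} \ge 0$ for all
$k' \ne k$, and it vanishes otherwise.
\item
Suppose $\bangle{\alpha,d_k'} \ge 0$ for all $k$. Then all nonzero elements
of $\fa_\alpha$ are horizontal, and
$$
\fa_\alpha \ \cong \
\{(\xi,\lambda) \in \Der(Y,D(\alpha)); \
\lambda(C_i) = 0 \text{ for all } i \notin I(\alpha)\}.
$$
\end{enumerate}
\end{theorem}

Accordingly, we call a root \emph{vertical} in case~(i) and
\emph{horizontal} in case~(ii). Part~(i) is essentially contained
in~\cite{Li,ALS}. Both parts follow from the next lemma, in which
$\WDiv^T(X)$ is the group of invariant Weil divisors.

\begin{lemma}
\label{lem:pairs}
Let $\alpha \ne 0$. Consider the pairs $(\delta,\Lambda)$, where $\delta$
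is a derivation of $\KK(X)$ and
$\Lambda \colon \WDiv^T(X) \to \KK(X)_\alpha$ is additive, such that
$\Lambda(\div(f)) = \delta(f)/f$ for all homogeneous $f \ne 0$ and
$\Lambda(D) \in \Gamma(X,D)$ for all invariant prime divisors $D$. Then
$(\delta,\Lambda) \mapsto \delta$ is an isomorphism from the space of these
pairs onto $\fa_\alpha$.
\end{lemma}

\begin{proof}
Given a pair, let $f \ne 0$ be homogeneous and regular on an invariant
affine open set $U$. Every summand of
$\delta(f) = \sum_D \ord_D(f) f \Lambda(D)$ is regular on $U$. Thus
$\delta \in \fa_\alpha$. At a smooth point $x$, an invariant prime divisor
$D$ has a homogeneous local equation $f$, and $D - \div(f)$ misses $x$.
Since $\delta$ is regular, it follows that
\begin{equation}
\label{eq:polar}
\Lambda(D) - \delta(f)/f \ \in \ \mathcal{O}_{X,x}
\quad \text{for every local equation $f$ of $D$ at a smooth point $x$.}
\end{equation}
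This determines $\Lambda(D)$ up to an element of
$\Gamma(X,\mathcal{O})_\alpha = 0$, which proves injectivity.

Now let $\delta \in \fa_\alpha$, and let
$\varphi \colon \GG_a \times X \to X$ be the associated action. For an
invariant prime divisor $D$, the divisor $\varphi^*D - \GG_a \times D$
restricts to zero on $\{0\} \times X_{\rm reg}$. Because of
$\Cl(\GG_a \times X) = \Cl(X)$, it equals $\div(h)$ for a rational function
$h(\tau,x)$. Set $\Lambda(D) := (\partial_\tau h/h)\vert_{\tau=0}$. With
$f$ and $x$ as in~\eqref{eq:polar}, the function $h$ is a unit times
$\varphi^*f/f$ near $(0,x)$. Hence~\eqref{eq:polar} holds, and in particular
$\Lambda(D) \in \Gamma(X,D)$.

For $t \in T$, the function $t^{-\alpha}\,t^*\Lambda(D)$
satisfies~\eqref{eq:polar} as well and so differs from $\Lambda(D)$ by a
constant. Therefore, after subtracting a constant, $\Lambda(D)$ lies in the
component of degree $\alpha$ of the $T$-module $\Gamma(X,D)$. Extend
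$\Lambda$ additively. For homogeneous $f$, the function
$\Lambda(\div(f)) - \delta(f)/f$ is regular by~\eqref{eq:polar} and has
degree $\alpha$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We determine the pairs of Lemma~\ref{lem:pairs}. In case~(i), every nonzero
function of degree $\alpha$ has a pole along $E_k$. Thus $\Lambda$ vanishes
on all invariant prime divisors except $E_k$, and
$\delta = \Lambda(E_k)\theta_k$. Any value
$\Lambda(E_k) \in \Gamma(X,E_k)_\alpha$ gives a pair. Writing it as
$g\chi^\alpha$ with $g \in \KK(Y)$ and comparing orders yields the rest
of~(i).

In case~(ii), comparing orders gives
$$
\chi^\alpha \, \Gamma(Y,D(\alpha)) \ = \ \Gamma(X,\mathcal{O})_\alpha
\ = \ 0,
\qquad\qquad
\Gamma(X,E_k)_\alpha \ = \ 0.
$$
For a prime divisor $C$ different from the $C_i$, we have
$\Gamma(X,\pi^*C)_\alpha = \chi^\alpha \, \Gamma(Y,D(\alpha)+C)$. Next,
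$\min_j \lfloor \varrho_{ij}(\alpha)/l_{ij} \rfloor$ equals zero. If a
single $\varrho_{ij}(\alpha)$ is raised by one, then this minimum becomes
one for $i \in I(\alpha)$ and $j = j_i$, and it stays zero otherwise. This
means
$$
\Gamma(X,D_{ij})_\alpha
\ = \
\begin{cases}
\chi^\alpha \, \Gamma(Y,D(\alpha)+C_i), & i \in I(\alpha), \ j = j_i,
\\
0, & \text{otherwise}.
\end{cases}
$$
Consequently, a pair $(\delta,\Lambda)$ defines an element $(\xi,\lambda)$
of the asserted space by
$$
\xi \ := \ \chi^{-\alpha}\delta\vert_{\KK(Y)},
\qquad\qquad
\lambda \ := \ \chi^{-\alpha} \Lambda \circ \pi^*.
$$
Conversely, let $(\xi,\lambda)$ be given. By the above formulas, there is
exactly one additive $\Lambda$ with
$\Lambda \circ \pi^* = \chi^\alpha\lambda$ and
$\Lambda(D) \in \Gamma(X,D)_\alpha$ for all invariant prime divisors $D$.
The field $\KK(X)$ is purely transcendental over $\KK(Y)$, generated by the
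$\chi^w$ for a basis of $\ZZ^s$. So
$\delta(g) := \chi^\alpha\xi(g)$ and
$\delta(\chi^w) := \chi^w\Lambda(\div(\chi^w))$ define the unique
derivation completing $\Lambda$ to a pair.

Finally, suppose $\xi = 0$. Then $\lambda$ factors through $\Cl(Y)$. Every
prime divisor $C$ is linearly equivalent to a divisor not involving $C$.
Hence $\lambda(C) \in \Gamma(Y,D(\alpha)) = 0$, and $\delta = 0$.
\end{proof}

\section{Demazure roots of arrangement varieties}
\label{sec:dem}

We say that $X$ is an \emph{arrangement variety} if $c \ge 1$ and
$\PP_c$ is a maximal orbit quotient all of whose critical divisors are
hyperplanes. Unlike in~\cite{HHW}, general position is not required. For
these varieties we turn Theorem~\ref{thm:roots} into linear conditions on
lattice points.

\begin{construction}
\label{constr:P}
Choose distinct hyperplanes $C_i = V(a_i)$, where $0 \le i \le r$, which
have no common point and include the critical ones. As $C_0$ generates
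$\Cl(\PP_c)$, we can multiply the $\chi^w$ by invariant functions to meet
the requirements of Construction~\ref{constr:data}. With the rows
$l_i = (l_{ij})_j$ and the matrices $d_i = (d_{ij})_j$ and $d' = (d_k')_k$,
set
$$
P \ := \
\left[
\begin{array}{ccccc}
-l_0 & l_1 & \ldots & 0 & 0 \\
\vdots & \vdots & \ddots & \vdots & \vdots \\
-l_0 & 0 & \ldots & l_r & 0 \\
d_0 & d_1 & \ldots & d_r & d'
\end{array}
\right].
$$
Its columns are denoted by $v_{ij}, v_k \in \ZZ^{r+s}$. A \emph{vertex} is
a point $y \in \PP_c$ which is the intersection of some of the $C_i$. We
write $J(y) := \{i; \ y \notin C_i\}$.
\end{construction}

\begin{definition}
\label{def:Proot}
Let $u \in \ZZ^{r+s}$. Its \emph{$\ZZ^s$-part} consists of the last $s$
coordinates.
\begin{enumerate}
\item
We call $u$ a \emph{vertical Demazure $P$-root} if it takes the value $-1$
on one of the $v_k$ and is nonnegative on all other columns of $P$.
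\item
We call $u$ a \emph{horizontal Demazure $P$-root} if there are a vertex
$y$, an index $i_1 \in J(y)$ and indices $j_i$ for $i \in J(y)$ with the
following properties. We have $\bangle{u,v_{i_1j_{i_1}}} = -1$, the form
$u$ is nonnegative on all other columns, and every
$i \in J(y) \setminus \{i_1\}$ satisfies
$$
l_{ij_i} = 1,
\qquad
\bangle{u,v_{ij_i}} = 0,
\qquad
\bangle{u,v_{ij}} \ge l_{ij} \ \text{ for } j \ne j_i.
$$
\end{enumerate}
\end{definition}

For $c=1$, a vertex is one of the points $C_{i_0}$, and we are back
at~\cite[Definition~5.2]{AHHL}.

\begin{theorem}
\label{thm:arr}
For an arrangement variety $X$, the roots of $\Aut(X)$ are the nonzero
$\ZZ^s$-parts of the Demazure $P$-roots. Their multiplicities are
$$
\dim \fa_\alpha \ = \
\begin{cases}
\binom{\deg D(\alpha)+c}{c}, & \alpha \text{ a vertical root},
\\
c+1-\rk(a_i; \ i \notin I(\alpha)), & \alpha \text{ a horizontal root}.
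\end{cases}
$$
\end{theorem}

\begin{proof}
For $u = (u_1,\ldots,u_r,\alpha)$, put $u_0 := -u_1-\ldots-u_r$. Then
\begin{equation}
\label{eq:deg}
\bangle{u,v_{ij}} \ = \ u_il_{ij} + \bangle{\alpha,d_{ij}},
\qquad\qquad
\sum_i \min_j \left\lfloor \frac{\bangle{u,v_{ij}}}{l_{ij}} \right\rfloor
\ = \ \deg D(\alpha).
\end{equation}
So $\alpha$ extends to a $u$ which is nonnegative on all $v_{ij}$ if and
only if $\deg D(\alpha) \ge 0$. Together with
Theorem~\ref{thm:roots}~(i), this settles the vertical case.

Let $\alpha \ne 0$ be nonnegative on all $d_k'$. Then
$\Gamma(Y,D(N\alpha)) = 0$, and thus $\deg D(N\alpha) < 0$, for all
$N \ge 1$. The only homogeneous derivations of negative degree of a
polynomial ring are the directional derivatives, of degree $-1$. By
Theorem~\ref{thm:roots}~(ii) and Remark~\ref{rem:cox}, we obtain
$\fa_\alpha = 0$ unless $\deg D(\alpha) = -1$, and in that case
\begin{equation}
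\label{eq:flat}
\fa_\alpha \ \cong \
\{\beta \in \KK^{c+1}; \ a_i(\beta) = 0 \text{ for all } i \notin I(\alpha)\}.
\end{equation}
This gives the multiplicity. The space~\eqref{eq:flat} is nonzero if and
only if $J(y) \subseteq I(\alpha)$ for some vertex $y$.

Suppose that $\alpha$ is a root and take such a $y$. If $N$ is a common
multiple of the $l_{ij}$, then
$$
0 \ > \ \frac{\deg D(N\alpha)}{N}
\ = \ -1 + \sum_i \min_j \frac{\varrho_{ij}(\alpha)}{l_{ij}}
\ \ge \ -1 + \sum_{i \in J(y)} \left(1 - \frac{1}{l_{ij_i}}\right).
$$
Hence there is an $i_1 \in J(y)$ with $l_{ij_i} = 1$ for all other
$i \in J(y)$. Set $u_{i_1} := -b_{i_1}(\alpha)-1$ and
$u_i := -b_i(\alpha)$ for $i \ne i_1$. These numbers sum to zero, and
\begin{equation}
\label{eq:rho}
\varrho_{i_1j}(\alpha) = \bangle{u,v_{i_1j}} + l_{i_1j},
\qquad\qquad
\varrho_{ij}(\alpha) = \bangle{u,v_{ij}} \ \text{ for } i \ne i_1.
\end{equation}
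So $u$ is a horizontal Demazure $P$-root. Conversely, let $u$ be a
horizontal Demazure $P$-root with $\ZZ^s$-part $\alpha \ne 0$. The summands
in~\eqref{eq:deg} are at least $-1$ for $i_1$ and at least $0$ for the other
indices. Their sum is negative, so equality holds throughout. This gives
$\deg D(\alpha) = -1$ and~\eqref{eq:rho}, hence
$J(y) \subseteq I(\alpha)$. Thus $\alpha$ is a root.
\end{proof}

\begin{example}
For $c \ge 2$, the matrix $P$ alone does not determine the roots. Let
$\KK^*$ act by scalar multiplication on $\KK^{c+1} \subseteq \PP_{c+1}$,
regard the $C_i$ as subvarieties of the hyperplane at infinity, and fix
$I_0 \subseteq \{0,\ldots,r\}$. For each $i$ in turn, blow up $C_i$ and, if
$i \in I_0$, also the intersection of the new exceptional divisor with the
strict transform of $\{a_i=0\}$. The result is an arrangement variety with
$l_i = (1,1,2)$ for $i \in I_0$ and $l_i = (1,1)$ otherwise. For
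$\alpha = -1$, we find $\deg D(\alpha) = -1$, and the remainders
$\varrho_{ij}$ are $(0,1,1)$ and $(0,1)$, respectively. Thus
$\dim \fa_{-1} = c+1-\rk(a_i; \ i \in I_0)$, whereas $P$ depends only on
$r$ and $I_0$.
\end{example}

\section{Structure of the semisimple part}
\label{sec:semi}

In this and the next section, $X$ is any normal complete variety and $T$
is a \emph{maximal} torus of $\Aut(X)$. Fix a Levi subgroup
$G \supseteq T$ of $\Aut(X)^{\rm lin}$, that is, a maximal connected
reductive subgroup. Its commutator group is the semisimple part, and
$\Phi \subseteq \ZZ^s$ denotes its root system. Let $\Phi^{\rm vert}$ and
$\Phi^{\rm hor}$ be the sets of vertical and horizontal roots in $\Phi$.
We write $\gamma$ for the codimension of a general orbit of a Borel
subgroup of $G$. Thus $\gamma = 0$ means that $X$ is spherical. We agree
that $A_{-1} = A_0 = \emptyset$.

\begin{theorem}
\label{thm:bound}
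For $D \in \Cl(X)$, let $m_D$ be the number of $E_k$ of class $D$.
\begin{enumerate}
\item
We have $\Phi = \Phi^{\rm vert} \oplus \Phi^{\rm hor}$ and
$\Phi^{\rm vert} \cong \bigoplus_D A_{m_D-1}$.
\item
With $\kappa$ as in~\eqref{eq:kappa}, we have
$\kappa(\Phi^{\rm hor}) + \gamma \le c$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bound}~(i)]
Fix a class $D$. For the $E_k$ of this class, choose homogeneous functions
$\phi_k$ with $\div(\phi_{k'}/\phi_k) = E_{k'} - E_k$. By
Theorem~\ref{thm:roots}~(i), the vector fields
$\delta_{kk'} := (\phi_{k'}/\phi_k)\theta_k$ are regular. From
$\theta_k(f) = \ord_{E_k}(f)f$ we see that
\begin{equation}
\label{eq:gl}
\mathfrak{gl}_{m_D} \ \to \ \fa,
\qquad\qquad
x_{k'} \, \partial/\partial x_k \ \mapsto \ \delta_{kk'}
\end{equation}
is a homomorphism of Lie algebras. For $k \ne k'$, let $\alpha_{kk'}$ be the
degree of $\delta_{kk'}$. Dividing an element of
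$\Gamma(X,E_k)_{\alpha_{kk'}}$ by $\phi_{k'}/\phi_k$ gives an invariant
function with a pole at most along $E_{k'}$, and this is constant
by~\eqref{eq:ordE}. So $\delta_{kk'}$ spans its root space. As a member of
an $\mathfrak{sl}_2$-triple, it does not belong to the unipotent radical.
Hence $\delta_{kk'} \in \Lie(G)$. The $\alpha_{kk'}$ form a system
$A_{m_D-1} \subseteq \Phi^{\rm vert}$ with coroots $d_{k'}' - d_k'$, and
different classes give orthogonal systems.

Conversely, let $\alpha \in \Phi^{\rm vert}$, and let $\phi\theta_k$ and
$\delta$ be the root vectors of $G$ of degrees $\alpha$ and $-\alpha$. Their
bracket lies in $\Lie(T)$, and $\bangle{-\alpha,d_k'} = 1$. For
$g \in \KK(Y)$ this gives
$$
0 \ = \ [\phi\theta_k,\delta](g) \ = \ \phi\,\theta_k(\delta(g))
\ = \ \phi\,\delta(g).
$$
Thus $\delta$ is vertical, say $\delta = \phi'\theta_{k'}$. As before,
$\phi\phi'$ is constant. It follows that $\div(\phi) = E_{k'}-E_k$ and
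$\alpha = \alpha_{kk'}$. In particular,
$\Phi^{\rm hor} = -\Phi^{\rm hor}$. So every element of $\Phi^{\rm hor}$
vanishes on all $d_k'$ and is orthogonal to $\Phi^{\rm vert}$.
\end{proof}

The proof of~(ii) takes several steps. Let $L_1, \ldots, L_p$ be the simply
connected covers of the simple factors of $G$. By~(i), each $L_i$ is either
\emph{vertical}, meaning that it acts trivially on $\KK(X)^T$, or
\emph{horizontal}, meaning that all its roots are horizontal. We say that a
factor $L$ is of \emph{vector type} if $L = \SL(W)$ or $L = \Sp(W)$ and each
point of some dense subset of $X$ is fixed by the stabilizer $L_w$ of some
$0 \ne w \in W$. For $\SL_2$ acting on affine varieties, a statement close
to the following one appears in~\cite{AL}.

\begin{lemma}
\label{lem:vector}
A simple factor $L$ is vertical if and only if it is of vector type.
\end{lemma}

\begin{proof}
A vertical factor acts via~\eqref{eq:gl}. For general $x \in X$, a linear
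vector field vanishing at the vector $(\phi_k(x))_k$ is mapped to a vector
field vanishing at $x$. So $L$ is of vector type.

Conversely, let $L$ be of vector type. Fix $0 \ne w \in W$, and let $Q_w$
be the stabilizer of the line $\KK w$, so that $Q_w/L_w = \KK^*$. The fixed
point set $X^{L_w}$ is stable under the parabolic subgroup $Q_w$. Hence
$L \cdot X^{L_w}$ is closed, and it is dense by assumption. Choose an
irreducible component $X'$ of $X^{L_w}$ with $L \cdot X' = X$. We obtain a
proper surjection
$$
\varphi \colon \ \widetilde X \ := \ L \times^{Q_w} X'
\ = \ (W \setminus \{0\}) \times^{\KK^*} X' \ \to \ X.
$$

We claim that $\varphi$ is birational. A closed subgroup containing a
maximal unipotent subgroup is normalized by the corresponding Borel
subgroup~\cite[Section~7]{Ti}. Thus, for linearly independent $w_1, w_2$,
the group generated by $L_{w_1}$ and $L_{w_2}$ is normalized by the distinct
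maximal parabolic subgroups $Q_{w_1}$ and $Q_{w_2}$. It is therefore normal
and equals $L$. Hence every point of $X \setminus X^L$ has a single
preimage, which proves the claim.

Write $T = T_LT'$, where $T_L$ is a maximal torus of $L$ and the subtorus
$T'$ centralizes $L$. Then $T'$ preserves $X'$, and the action of
$L \times T'$ on $\widetilde X$ extends to $\GL(W) \times T'$. By
Remark~\ref{rem:blanchard}, the same holds on $X$. Choose a maximal torus
$\Delta \supseteq T_L$ of $\GL(W)$. By maximality, $T$ is the image of
$\Delta \times T'$ in $\Aut(X)$. As $\Delta$ has an open orbit in $W$, any
$\Delta$-invariant rational function on $W \times X'$ is
$\GL(W)$-invariant. So $L$ acts trivially on $\KK(X)^T$.
\end{proof}

\begin{construction}
\label{constr:lst}
We use the local structure theorem, see~\cite{BLV}
and~\cite[Theorem~4.7]{Ti}. It provides a parabolic subgroup
$Q = Q_u \rtimes M$ of $G$ with $T \subseteq M$ and an $M$-stable locally
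closed subvariety $Z \subseteq X$ such that $Q_u \times Z \to X$ is an open
embedding and the commutator group $M'$ acts trivially on $Z$. Positive
roots refer to a Borel subgroup $B$ with $T \subseteq B \subseteq Q$. We
write $Q^-$ for the opposite parabolic subgroup and
$Q_i, Q_i^- \subseteq L_i$ for the induced ones.

Let $T_0 \subseteq T$ be the largest subtorus acting trivially on $Z$, let
$\Xi \subseteq \QQ^s$ be its annihilator, and set
$\Xi_0 := \Xi \cap \QQ\Phi$. The space $\Xi$ is spanned by the weights of
the $B$-semiinvariant rational functions, and it is orthogonal to the roots
of $M$. Fix a general point $z \in Z$ and root vectors
$e_\eta \in \Lie(G)$ of adjoint weight $\eta$. Then $Q_i \ne L_i$ holds for
all $i$, and
\begin{equation}
\label{eq:count}
c \ = \ \sum_i \bigl(\dim L_i/Q_i - \rk L_i\bigr) + \dim \Xi_0 + \gamma.
\end{equation}
Moreover, for every positive root $\eta$ we have
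\begin{equation}
\label{eq:weights}
e_{-\eta} \cdot z \ne 0
\quad \Longrightarrow \quad
\eta + \beta \in \Xi_0 \ \text{ for some root $\beta$ of $Q_u$.}
\end{equation}
\end{construction}

\begin{proof}
A subgroup fixing $Z$ pointwise and centralizing $Q_u$ acts trivially on
$X$. This shows $Q_i \ne L_i$. It also shows that $T_0$ meets the center of
$G$ trivially, hence $\Xi + \QQ\Phi = \QQ^s$ and
$\dim \Xi = \dim \Xi_0 + s - \rk \Phi$. The orbit $B \cdot z$ equals
$Q_u \times T \cdot z$, so $\dim Z = \dim \Xi + \gamma$. Now
$\dim X = \dim Q_u + \dim Z$ gives~\eqref{eq:count}.

The group $M'T_0$ fixes $z$, and as a module over this group we have
\begin{equation}
\label{eq:tangent}
T_zX \ \cong \ \fq_u \oplus T_zZ,
\end{equation}
with trivial action on the second summand. If $e_{-\eta} \cdot z \ne 0$,
then $\eta$ is a root of $Q_u$ and $-\eta$ is a $T_0$-weight of $T_zX$.
Either $-\eta$ agrees on $T_0$ with a root $\beta$ of $Q_u$, or it vanishes
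on $T_0$ and we take $\beta = \eta$.
\end{proof}

\begin{lemma}
\label{lem:proj}
Suppose that $L_i = \SL(W)$ or $L_i = \Sp(W)$ has rank at least two and
that $Q_i$ is the stabilizer of a line in $W$. Then $L_i$ is of vector type.
\end{lemma}

\begin{proof}
The commutator group of the Levi subgroup of $Q_i$ is $S = \SL(W_0)$ or
$S = \Sp(W_0)$ with $\dim W_0 \ge 2$. Put $\fl := \Lie(L_i)$. The
$S$-module $\fl/\Lie(S)$ has two nontrivial irreducible summands, whereas
$T_zX$ has only one by~\eqref{eq:tangent}. So the isotropy algebra $\fl_z$
contains $\Lie(S)$ and a further nontrivial irreducible submodule $N$. Also
$\fl_z \cap \fq_u = 0$. It suffices to show that $\fl_z$ contains the
annihilator of a nonzero vector, because vector stabilizers are connected
and $Q_u \cdot Z$ is dense.

In the symplectic case, write $W = W_1 \oplus W_0$ orthogonally with
$\dim W_1 = 2$, and identify $\fl$ with $S^2W$. Then $N = w \cdot W_0$ for
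some $0 \ne w \in W_1$. Together with $S^2W_0$, it generates the Lie algebra
$S^2(w^\perp)$, which is the annihilator of $w$.

In the special linear case, replace $W$ by its dual. Then
$W = \KK w \oplus W_0$, and the off-diagonal blocks of $\fl$ are
$W_0 = \fl \cap \fq_u$ and $W_0^*$. The annihilator of $w$ is
$\Lie(S) \oplus W_0^*$, so we need $N = W_0^*$. For $\dim W_0 \ge 3$ this is
clear, since $W_0 \not\cong W_0^*$. For $\dim W_0 = 2$, there is a
$t \in \KK$ such that $N$ consists of the matrices
$$
n(x) \ = \
\left[ \begin{array}{cc} 0 & \det(x,\cdot\,) \\ tx & 0 \end{array} \right],
\qquad x \in W_0.
$$
The commutator $[n(x),n(y)]$ is block diagonal with upper left entry
$2t\det(x,y)$. If $t \ne 0$, then $\fl_z$ contains ${\rm diag}(2,-1,-1)$
and hence both off-diagonal blocks. This contradicts
$\fl_z \cap \fq_u = 0$.
\end{proof}

\begin{lemma}
\label{lem:flag}
Let $L$ be simple and simply connected with root system $\Psi \ne A_1$. Let
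$R \subsetneq L$ be a parabolic subgroup which is not a line stabilizer for
a presentation $L = \SL(W)$ or $L = \Sp(W)$. Then
$\dim L/R \ge \rk \Psi + \kappa(\Psi)$. If equality holds and
$\Psi \ne A_2$, then $R$ is a maximal parabolic subgroup.
\end{lemma}

\begin{proof}
For the $k$-th maximal parabolic subgroup, the dimension of $L/R$ is
$$
k(n+1-k) \ \text{ for } A_n,
\qquad
\frac{k(4n+1-3k)}{2} \ \text{ for } B_n, C_n,
\qquad
\frac{k(4n-1-3k)}{2} \ \text{ for } D_n,
$$
except that in type $D_n$ the index $n-1$ gives the same dimension as $n$.
We must omit $k=1,n$ for $A_n$, $k=1$ for $C_n$ and $k=2$ for $B_2$. By
concavity in $k$, the minima are $2n-2$ for $A_{n \ge 3}$ and $D_n$,
$2n-1$ for $B_n$, and $\min(4n-5, n(n+1)/2)$ for $C_n$. For $G_2$, $F_4$,
$E_6$, $E_7$, $E_8$ they are $5$, $15$, $16$, $27$, $57$. These values equal
$\rk \Psi + \kappa(\Psi)$. A nonmaximal $R$ lies properly in one of the
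admitted maximal subgroups, unless $L/R$ is the variety of point-hyperplane
flags in type $A_n$. The latter has dimension $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}~(ii)]
If $L_i$ is horizontal of rank at least two, let $\kappa_i$ be the value of
$\kappa$ on its root system. For all other factors, set $\kappa_i := 0$.
Then
$$
\varepsilon_i \ := \ \dim L_i/Q_i - \rk L_i - \kappa_i \ \ge \ 0.
$$
In the first case this follows from Lemmas~\ref{lem:vector},
\ref{lem:proj} and~\ref{lem:flag}. In the second case, $L_i$ is of type $A$
and $Q_i \ne L_i$.

Let $\nu$ be the number of horizontal factors of type $A_1$, and let $\eta$
be the positive root of one of them. If $e_{-\eta}$ vanished along $Z$, then
this factor would be of vector type, against Lemma~\ref{lem:vector}.
So~\eqref{eq:weights} provides a vector $\eta + \beta \in \Xi_0$. Decompose
$\QQ\Phi$ according to the simple factors. Each of our $\nu$ vectors has a
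nonzero component at its own factor and at most two nonzero components in
total. A basis of their span, chosen among them, must involve all $\nu$
factors. Hence $\dim \Xi_0 \ge \lceil \nu/2 \rceil$. Now~\eqref{eq:count}
becomes
\begin{equation}
\label{eq:excess}
c - \lceil \kappa(\Phi^{\rm hor}) \rceil
\ = \
\sum_i \varepsilon_i
+ \bigl(\dim \Xi_0 - \lceil \nu/2 \rceil\bigr) + \gamma,
\end{equation}
and every summand on the right is nonnegative.
\end{proof}

\section{The root systems that occur}
\label{sec:occur}

We show that Theorem~\ref{thm:bound} leaves no further restrictions, apart
from a few explicit borderline cases. A variety $X$ \emph{realizes}
$(\Psi^{\rm vert},\Psi^{\rm hor},s,c)$ if it is normal and complete, its
maximal torus has dimension $s$ and complexity $c$, and
$\Phi^{\rm vert} \cong \Psi^{\rm vert}$ and
$\Phi^{\rm hor} \cong \Psi^{\rm hor}$ hold.

\begin{theorem}
\label{thm:occur}
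Let $\Psi^{\rm vert}$, $\Psi^{\rm hor}$ be reduced root systems and
$s,c \in \ZZ_{\ge 0}$. Let $\nu$ be the number of components $A_1$ of
$\Psi^{\rm hor}$, and set
$$
s_0 \ := \ s - \rk \Psi^{\rm vert} - \rk \Psi^{\rm hor},
\qquad\qquad
c_0 \ := \ c - \lceil \kappa(\Psi^{\rm hor}) \rceil.
$$
Then $(\Psi^{\rm vert},\Psi^{\rm hor},s,c)$ is realized by some variety if
and only if all components of $\Psi^{\rm vert}$ are of type $A$, we have
$s_0, c_0 \ge 0$, and none of the following holds:
\begin{enumerate}
\item[(a)]
$s_0 = c_0 = 0$ and $\nu = 2$,
\item[(b)]
$s_0 = c_0 = 0$, $\nu = 1$ and $\Psi^{\rm hor}$ has no component $A_2$,
\item[(c)]
$\Psi^{\rm vert} = \Psi^{\rm hor} = \emptyset$ and $(s,c) = (1,0)$.
\end{enumerate}
It is realized by a rational variety if and only if, in addition, the
following does not hold:
\begin{enumerate}
\item[(d)]
$s_0 = 0$, $c_0 = 1$ and every component of $\Psi^{\rm hor}$ is of type
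$B_{n \ge 3}$, $D_{n \ge 4}$, $F_4$, $E_6$, $E_7$ or $E_8$.
\end{enumerate}
In both statements, the variety can be chosen smooth and projective.
\end{theorem}

Case~(d) includes $\Psi^{\rm hor} = \emptyset$, where it recovers the
estimate $\rk \Phi^{\rm vert} < \dim(X)-1$ of~\cite[Theorem~7.2]{AHHL}.

\begin{proof}[Proof of the existence statements]
By Remark~\ref{rem:blanchard}, all four data are additive under products. We
also use that a simple group acting with an open orbit is horizontal if its
maximal torus has positive complexity. By~\cite{De2}, the group
$\Aut(L/R)^0$ of a flag variety of a simple group $L$ is the adjoint group
of $L$, with three exceptions: the projective space for $C_n$, the spinor
variety for $B_n$ and the quadric for $G_2$.

For each component $A_n$ of $\Psi^{\rm vert}$, take $\PP_n$. For each
component of $\Psi^{\rm hor}$ other than $A_1$, take a flag variety
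attaining the bound of Lemma~\ref{lem:flag} and avoiding these exceptions.
Namely, take the full flag variety for $A_2$, the Grassmannian of planes for
$A_{n \ge 3}$, the quadric for $B_n$ and $D_n$, the Lagrangian Grassmannian
for $C_3$ and $C_4$, the Grassmannian of isotropic planes for
$C_{n \ge 5}$, the adjoint variety for $G_2$, and a flag variety of least
dimension for the other types. Let $F$ be the product of all these
varieties.

Next consider $b := \lceil \nu/2 \rceil + s_0 + c_0$ pairs $(X_j,D_j)$ as
follows. The third column shows the unit component of the stabilizer of
$D_j$, and the last one the complexity of its maximal torus.
$$
\begin{array}{l|c|c|c}
(X_j,D_j) & \text{copies} & \text{group} & \text{complexity}
\\ \hline
(\PP_3, \text{ smooth quadric}) & \lfloor \nu/2 \rfloor
& \PGL_2 \times \PGL_2 & 1
\\
(\PP_2, \text{ smooth conic}) & \nu - 2\lfloor \nu/2 \rfloor & \PGL_2 & 1
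\\
(\PP_1, \text{ two points}) & s_0 & \KK^* & 0
\\
(\PP_1, \text{ three points}) & c_0 & 1 & 1
\end{array}
$$
View $\PP_3$ and $\PP_2$ as the projectivized spaces of all, respectively
symmetric, $2 \times 2$ matrices. Each factor $\PGL_2$ moves the torus
invariant $x_{11}x_{22}/x_{12}x_{21}$ and so is horizontal.

For $b=0$, take $X := F$. For $b \ge 2$, let $X'$ be the blow-up of
$\prod X_j$ along $\prod D_j$, a smooth subvariety of codimension $b$. By
Remark~\ref{rem:blanchard}, the group $\Aut(X')^0$ is the unit component of
the stabilizer of $\prod D_j$, that is, the product of the listed groups.
Thus $X := F \times X'$ is as wanted. For $b=1$, three cases remain after
excluding~(a), (b) and~(c).

If $s_0 = 1$, then $F$ is not a point. Take
$X := \PP(\mathcal{O}_F \oplus \omega_F)$. The homomorphism
$\Aut(X)^0 \to \Aut(F)^0$ has a section, and the unit component of its
kernel is $\Gamma(F,\omega_F^{-1}) \rtimes \KK^*$. So
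$G = \Aut(F)^0 \times \KK^*$, and $X$ and $F$ have the same field of torus
invariants.

If $\nu = 1$, then $\Psi^{\rm hor}$ has a component $A_2$. Replace the
corresponding factor of $F$ by the blow-up of $\PP_5$ along the Segre
variety $\PP_2 \times \PP_1$. This has connected automorphism group
$\PGL_3 \times \PGL_2$ and complexity two. Both factors are horizontal, by
the same invariant as above.

If $c_0 = 1$, take the product of $F$ and a smooth projective curve of genus
two. This is the only nonrational variety used so far. Outside case~(d), we
can instead replace one factor of $F$ by a rational almost homogeneous
variety with the same group and dimension one larger. For $A_2$, take the
blow-up of the diagonal in $\PP_2 \times \PP_2$. For $A_{n \ge 3}$, take the
point-hyperplane flags, and for $B_2$ and $G_2$, the full flags. For $C_3$
and $C_4$, take the isotropic planes, and for $C_{n \ge 5}$, the flags of a
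line in an isotropic plane.
\end{proof}

For the converse we compare $X$ with standard models. Those below are among
the completions by homogeneous divisors studied by Akhiezer~\cite{Ak}.

\begin{lemma}
\label{lem:model}
Let $X'$ be a normal complete $G$-variety, equivariantly birational to $X$,
all of whose orbits have codimension at most one. Then $G$ is a maximal
connected reductive subgroup of $\Aut(X')$.
\end{lemma}

\begin{proof}
The indeterminacy locus of $X' \dashrightarrow X$ is invariant and of
codimension at least two, hence empty. Remark~\ref{rem:blanchard} yields
$\Aut(X')^0 \subseteq \Aut(X)^0$.
\end{proof}

\begin{lemma}
\label{lem:split}
Suppose that $G$ is semisimple, and let $H$ be the isotropy group of $z$ in
$\prod L_i$. Let $G_*$ be the product of those $L_i$ at which $\Xi$ has a
nonzero component.
\begin{enumerate}
\item
If $\Xi = 0$, then $Q^-$ fixes $Z$ pointwise and $G/Q^- \times Z \to X$ is
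birational.
\item
If $\gamma = 0$, then $G \cdot z$ is open and isomorphic to
$F \times G_*/H_*$, where $H_* := H \cap G_*$ and $F$ is the product of the
$L_i/Q_i^-$ with $L_i \not\subseteq G_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_i \not\subseteq G_*$. Its maximal torus lies in $T_0$, and its
negative root vectors vanish at $z$ by~\eqref{eq:weights}. So
$H \cap L_i = Q_i^-$. This group is its own normalizer in $L_i$, and thus it
is a direct factor of $H$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of the nonexistence statements]
By Theorem~\ref{thm:bound}, we only have to exclude~(a) to~(d). In case~(c)
we would have $X = \PP_1$, which has roots. In the other cases, $G$ is
semisimple and $\Xi = \Xi_0$. We use the notation of Lemma~\ref{lem:split}
and put $\fh := \Lie(H)$. Note that $\fh \cap \Lie(T) = \Lie(T_0)$, since
$z$ is general. Note also that $\varepsilon_i = 0$ forces $Q_i$ to be
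maximal, unless $L_i$ is horizontal of type $A_2$.

\smallskip

\emph{Cases (a) and (b).}
By~\eqref{eq:excess}, all $\varepsilon_i$ and $\gamma$ vanish and
$\dim \Xi = 1$. Let $L_1$ be horizontal of type $A_1$ with positive root
$\eta$. Then $e_{-\eta} \cdot z \ne 0$ and $\Xi = \QQ(\eta+\beta)$ for a
root $\beta$ of $Q_u$. In case~(a), the line $\Xi$ also involves the second
horizontal factor $A_1$, so $\beta$ is the positive root of that factor.

Suppose $\beta = \eta$. Then $G_* = \SL_2$ and $\dim G_*/H_* = 2$. By
Lemma~\ref{lem:vector}, the group $H_*^0$ is not unipotent. So $H_*$ is a
maximal torus or its normalizer, and $G_*/H_*$ is the complement of the
diagonal in $X_* = \PP_1 \times \PP_1$ or of a conic in $X_* = \PP_2$. Now
$F \times X_*$ contradicts Lemma~\ref{lem:model}.

Suppose $\beta \ne \eta$. Then $\beta$ is a root of another factor $L_2$,
and $\{\eta,\beta\}$ is the only pair of positive roots with sum in $\Xi$.
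By~\eqref{eq:tangent}, we have $e_{-\eta} + t_1e_\beta \in \fh$ for some
$t_1 \ne 0$. This implies $e_{-\beta} \notin \fh$, since otherwise $\fh$
would contain the coroot $\beta^\vee$, which does not annihilate $\Xi$. In
the same way we then get $e_\eta + t_2e_{-\beta} \in \fh$ with $t_2 \ne 0$.
All other negative root vectors of $L_2$ lie in $\fh$
by~\eqref{eq:weights}. Hence $\beta$ is a simple root. It is orthogonal to
the roots of $M$. If $L_2$ had rank at least two, then neither $\beta$ nor
its neighbours in the Dynkin diagram would be roots of $M$. Then $Q_2$ would
not be maximal and $L_2$ would be horizontal of type $A_2$, which is
impossible in both~(a) and~(b).

Thus $G_* = \SL_2 \times \SL_2$ and $\dim H_* = 3$. With standard root
vectors, the bracket of our two elements of $\fh$ is
$\eta^\vee - t_1t_2\beta^\vee$. It annihilates $\Xi$, so $t_1t_2 = 1$, and
$\Lie(H_*)$ is the graph of an isomorphism. Therefore $G_*/H_*$ is $\SL_2$
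or $\PGL_2$. It is the complement of a homogeneous divisor in $X_*$, the
three-dimensional quadric or $\PP_3$, respectively. Again $F \times X_*$
contradicts Lemma~\ref{lem:model}.

\smallskip

\emph{Case (d).}
Let $X$ be rational. Formula~\eqref{eq:excess} reads
$1 = \sum \varepsilon_i + \dim \Xi + \gamma$. We need three standard facts
on a group $L$ of one of the types listed in~(d). Let $d$ be the least
dimension of a flag variety $L/R$ with $R \ne L$. It equals $N-2$ for
${\rm Spin}_N$ and $15$, $16$, $27$, $57$ for $F_4$, $E_6$, $E_7$, $E_8$.
\begin{enumerate}
\item[(1)]
If $\dim L/R = d$, then the semisimple part of $R$ is simple of rank at
least two, and its conjugates in $R$ generate the commutator group $R'$.
\item[(2)]
The only flag variety of dimension $d+1$ is the spinor variety of $B_3$,
which is the six-dimensional quadric.
\item[(3)]
The least codimension of a proper reductive subgroup is $N-1$, $16$, $26$,
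$54$, $112$, respectively. In the first two cases it is attained only by
${\rm Spin}_{N-1}$ and ${\rm Spin}_9$, up to automorphisms and finite
index.
\end{enumerate}
The first two are read off from the Dynkin diagrams, and the third one from
the lists of maximal subgroups in~\cite{Dy}.

Suppose $\Xi = 0$ and apply Lemma~\ref{lem:split}~(i). If $\gamma = 1$, then
$Z$ is a rational curve by L\"uroth's theorem, and $G/Q^- \times \PP_1$
contradicts Lemma~\ref{lem:model}. If $\gamma = 0$, then $X = G/Q^-$ and
$\varepsilon_i = 1$ for some $i$. This factor is horizontal. By~(2) it is
${\rm Spin}_7$ acting on the six-dimensional quadric, so $G$ is not a
maximal connected reductive subgroup.

Hence $\dim \Xi = 1$, and $\gamma$ and all $\varepsilon_i$ vanish. Assume
that $H$ contains a maximal unipotent subgroup. Then $H$ is normal in a
parabolic subgroup $R$, and $R/H$ is a torus of dimension $\dim \Xi = 1$;
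see~\cite[Section~7]{Ti}. The open orbit is completed by the homogeneous
$\PP_1$-bundle associated with $R \to R/H$. This bundle carries a
$\KK^*$-action commuting with $G$, against Lemma~\ref{lem:model}.

So there is a factor $L$ such that $H \cap L$ contains no maximal unipotent
subgroup of $L$. By Lemma~\ref{lem:vector}, it is horizontal. It has a
simple root $\eta$ with $e_{-\eta} \cdot z \ne 0$, and
$\Xi = \QQ(\eta+\beta)$ by~\eqref{eq:weights}. The parabolic subgroup of $L$
induced by $Q$ is maximal, so $\eta$ is not orthogonal to all roots of $M$.
Thus $\beta$ is a root of $L$ as well. We conclude $G_* = L$ and
$\dim L/H_* = d+1$.

If $H_*^0$ lies in a proper parabolic subgroup $R$, then $\dim L/R = d$ and
$R/H_*^0$ is a curve. By~(1), the group $R'$ acts trivially on this curve.
Then $R' \subseteq H_*$, against the choice of $L$. Otherwise $H_*$ is
reductive. By~(3), the variety $L/H_*$ is then the complement of a
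homogeneous divisor in $X_*$, where $X_*$ is the quadric of dimension $N-1$,
the space $\PP_{N-1}$, or the Cayley plane. These carry actions of
$\SO_{N+1}$, $\PGL_N$ and $E_6$. So $F \times X_*$ contradicts
Lemma~\ref{lem:model}.
\end{proof}

\section{Applications}
\label{sec:appl}

We first return to arrangement varieties and compute $\Phi^{\rm hor}$ from
the defining data. In Construction~\ref{constr:P}, assume that all $C_i$ are
critical, that is, $|l_i| := \sum_j l_{ij} \ge 2$. Assume also that the
arrangement is \emph{indecomposable}: the space of linear forms has no
nontrivial direct sum decomposition with each $a_i$ in one of the summands.
For $c=1$, these are the minimally presented data of~\cite{AHHL}.

By indecomposability, no coordinate vanishes on the space of linear
relations among the $a_i$. Call $i$ and $i'$ equivalent if the corresponding
coordinates are proportional on this space. For $i \ne i'$, this says that
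the other $r-1$ hyperplanes have a common point. The equivalence classes are
known in matroid theory as \emph{series classes}. For such a class $J$ and
$w \in \Cl(X)$, let $n(J,w)$ be the number of $D_{ij}$ of class $w$ with
$i \in J$ and $|l_i| = 2$. Set $\mu := [\pi^*C_0]$.

\begin{theorem}
\label{thm:arrss}
In this setting, $T$ is a maximal torus of $\Aut(X)$. Writing
$\Phi(\SO_n)$ for the root system of $\SO_n$, which is empty for $n \le 2$,
we have
$$
\Phi^{\rm hor} \ \cong \
\bigoplus_J \Biggl( \
\bigoplus_{2w = \mu} \Phi(\SO_{n(J,w)})
\ \oplus
\bigoplus_{\{w,\,\mu-w\}, \ 2w \ne \mu} A_{n(J,w)-1}
\Biggr).
$$
\end{theorem}

\begin{proof}
A torus $T' \supseteq T$ in $\Aut(X)$ preserves $\KK(X)^T$. So it permutes
the finitely many prime divisors lying over critical divisors, and being
connected it fixes each of them. Thus the functions $a_i/a_0$ are
$T'$-homogeneous, and by indecomposability they are invariant. Hence
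$\KK(X)^{T'} = \KK(X)^T$, which gives $T' = T$.

For $|l_i| = 2$, write $\pi^*C_i = D + D^*$, where $D = D^*$ is allowed.
Call $(D,D')$ \emph{admissible} if $D$ and $D'$ are linearly equivalent
components of $\pi^*C_i$ and $\pi^*C_{i'}$ for distinct equivalent indices
with $|l_i| = |l_{i'}| = 2$. Let $\alpha(D,D')$ be the degree of a function
with divisor $D'-D$. It is nonzero, because $D'-D$ is not a pullback. We
claim that $\Phi^{\rm hor}$ consists of these degrees.

Let $\alpha \in \Phi^{\rm hor}$. Then $\deg D(\pm\alpha) = -1$, so there are
integers $k_i \ge 0$ with
$$
\varrho_{ij}(\alpha) + \varrho_{ij}(-\alpha) \ = \ k_il_{ij},
\qquad\qquad
k_0 + \ldots + k_r \ = \ 2.
$$
For $i \in I(\pm\alpha)$ we have
$\sum_j \varrho_{ij}(\pm\alpha) \ge |l_i|-1 > 0$, hence $k_i > 0$. Any $r$
of the $a_i$ span all linear forms, so both sets $I(\pm\alpha)$ have at
least two elements by~\eqref{eq:flat}. Therefore
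$I(\alpha) = I(-\alpha) = \{i,i'\}$ and $k_i = k_{i'} = 1$.
By~\eqref{eq:flat}, the two indices are equivalent. From
$2(|l_i|-1) \le |l_i|$ we get $|l_i| = 2$ and
$\sum_j \varrho_{ij}(\alpha) = 1$, and likewise for $i'$. As $\alpha$
vanishes on all $d_k'$, the divisor of
$\chi^\alpha a_i^{-1}\prod_h a_h^{-b_h(\alpha)}$ is $D'-D$ for an admissible
pair.

For the converse, recall from~\cite[Theorem~1.2]{HS} that the Cox ring of
$X$ is generated by the canonical sections $T_{ij}$ of the $D_{ij}$ and
those of the $E_k$. Its relations are $\sum \lambda_i T_i^{l_i}$, where
$T_i^{l_i} = \prod_j T_{ij}^{l_{ij}}$ and $\sum \lambda_ia_i = 0$. The
variables $T_{ij}$ with $i \in J$ and $|l_i| = 2$ enter each relation only
through a multiple of one nondegenerate quadratic form $q_J$. Consider the
unit component of the group of $\Cl(X)$-degree preserving isometries of
$q_J$. It is a product of special orthogonal and general linear groups.
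By~\cite[Theorem~2.1]{AHHL}, it acts on $X$ with kernel in the
characteristic quasitorus, and its image is normalized by $T$. For an
admissible pair, let $x$ and $y$ be the variables of $D$ and $(D')^*$. Then
$$
\frac{\partial q_J}{\partial y}\,\frac{\partial}{\partial x}
\ - \
\frac{\partial q_J}{\partial x}\,\frac{\partial}{\partial y}
$$
lies in the Lie algebra of this group and has degree $\alpha(D,D')$. So
$\alpha(D,D')$ is a root of a reductive subgroup containing $T$, and hence
it lies in $\Phi$. It vanishes on all $d_k'$, so it is horizontal. The claim
is proved.

Finally, embed $\QQ^s$, via $w \mapsto \div(\chi^w)$, into the space of
invariant $\QQ$-divisors modulo the span of the divisors of invariant
functions. With $\epsilon_D := (D-D^*)/2$, we have
$\alpha(D,D') = \epsilon_{D'} - \epsilon_D$. Nonzero vectors $\epsilon_D$
belonging to different indices $i$ are linearly independent. Moreover,
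$\alpha(D,D') \ne 0$ shows that at most one $\epsilon_D$ vanishes for given
$J$ and $w$. The involution $D \mapsto D^*$ changes the sign of $\epsilon_D$
and exchanges the classes $w$ and $\mu-w$. So the differences form the
asserted root system.
\end{proof}

\begin{example}
For $r \ge 2$, the equation $T_{01}T_{02} + \ldots + T_{r1}T_{r2}$ defines
hypersurfaces in $\PP_{2r+1}$ and in $\PP_r \times \PP_r$. Both are
arrangement varieties of complexity $r-1$ with a single series class.
Theorem~\ref{thm:arrss} returns $D_{r+1}$ for the first and $A_r$ for the
second.
\end{example}

We conclude with two consequences for arbitrary normal complete $X$. As
before, $c$ is the complexity of a maximal torus.

\begin{corollary}
\label{cor:bounds}
Let $c \ge 1$.
\begin{enumerate}
\item
We have $\rk \Phi^{\rm hor} \le 3c$, with equality only for
$A_3^{\oplus c}$, and $|\Phi^{\rm hor}| \le 2(c+1)(c+2)$. Both bounds are
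attained.
\item
For $c=1$, the possible $\Phi^{\rm hor}$ are those of~\eqref{eq:six}. For
$c=2$, they are $A_4$, $B_3$, $D_4$ and the sums of two systems
from~\eqref{eq:six}.
\item
If $\kappa(\Phi^{\rm hor}) > c-1$, then $X$ is spherical.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:kappa}, an irreducible $\Psi$ satisfies
$\rk \Psi \le 3\kappa(\Psi)$, with equality only for $A_3$. Next, group the
components $A_1$ in pairs, with at most one left over. This writes
$\Phi^{\rm hor}$ as a sum of blocks $\Psi$ such that the integers
$k = \lceil \kappa(\Psi) \rceil \ge 1$ sum to at most $c$. Each block has at
most $f(k) := 2(k+1)(k+2)$ roots, and
$f(k+k') - f(k) - f(k') = 4kk'-4 \ge 0$. The bounds are attained by the
product of $c$ four-dimensional quadrics and by the quadric of dimension
$2c+2$. Assertions~(ii) and~(iii) follow from Theorems~\ref{thm:bound}
and~\ref{thm:occur}.
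\end{proof}

For toric varieties, the following reduces to the known fact that a
semisimple $\Aut(X)^0$ occurs only for products of projective spaces; see,
for instance,~\cite{Ba}.

\begin{corollary}
Suppose that $G$ is semisimple, as is the case if $\Aut(X)^0$ is. Then $X$
is a product of projective spaces and a variety $X'$ with
$$
\rk \Aut(X') \ \le \ \tfrac{3}{4} \dim(X').
$$
Equality holds if and only if $X'$ is a product of smooth four-dimensional
quadrics.
\end{corollary}

\begin{proof}
Let $E_1, \ldots, E_q$ be all the $E_k$ of some class, and suppose
$q \ge 2$. The vector $d_1' + \ldots + d_q'$ annihilates $\Phi$, so it is
zero. If an invariant affine open set met all of $E_1,\ldots,E_q$, then,
by~\eqref{eq:ordE}, the degrees of its homogeneous functions would all
vanish on $d_1'$. This contradicts effectivity. Hence
$E_1 \cap \ldots \cap E_q$ is empty, and the functions $\phi_k$ from the
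proof of Theorem~\ref{thm:bound}~(i) define a morphism $X \to \PP_{q-1}$. By
\eqref{eq:gl} it is $\SL_q$-equivariant, so $X$ is a homogeneous fiber
bundle.

The fiber $X_1$ over $[1,0,\ldots,0]$ lies in $E_2 \cap \ldots \cap E_q$.
Because of $\theta_1 + \ldots + \theta_q = 0$, the Lie algebra of the
stabilizer of this point acts through the span of the $\delta_{kk'}$ with
$k' \ge 2$. As $\delta_{kk'}$ vanishes along $E_{k'}$, the stabilizer acts
trivially on $X_1$. Thus $X \cong \PP_{q-1} \times X_1$.

Repeating this, we may assume $\Phi^{\rm vert} = \emptyset$. Then
$s = \rk \Phi^{\rm hor} \le 3c$, which is the asserted inequality. In the
case of equality we have $\Phi = A_3^{\oplus c}$, and all terms
of~\eqref{eq:excess} vanish. By Lemma~\ref{lem:split}~(i), we obtain
$X = G/Q^-$, and each factor is a four-dimensional flag variety of $\SL_4$,
hence a quadric. The converse is clear.
\end{proof}

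\begin{thebibliography}{99}

\bibitem{Ak}
D.~Akhiezer: \emph{Equivariant completions of homogeneous algebraic
varieties by homogeneous divisors}. Ann. Global Anal. Geom.~1 (1983), 49--78.

\bibitem{AH}
K.~Altmann, J.~Hausen: \emph{Polyhedral divisors and algebraic torus
actions}. Math. Ann.~334 (2006), 557--607.

\bibitem{AHHL}
I.~Arzhantsev, J.~Hausen, E.~Herppich, A.~Liendo: \emph{The automorphism
group of a variety with torus action of complexity one}. Mosc. Math. J.~14
(2014), 429--471; arXiv:1202.4568.

\bibitem{AL}
I.~Arzhantsev, A.~Liendo: \emph{Polyhedral divisors and $\SL_2$-actions on
affine $T$-varieties}. arXiv:1105.4494.

\bibitem{ALS}
I.~Arzhantsev, A.~Liendo, T.~Stasyuk: \emph{Lie algebras of vertical
derivations on semiaffine varieties with torus actions}. arXiv:1902.01523.

\bibitem{Ba}
G.~Barr\'{\i}a Galland: \emph{Complete toric varieties with semisimple
automorphism group}. arXiv:2511.20375.

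\bibitem{Br}
M.~Brion: \emph{Some structure theorems for algebraic groups}. Proc. Sympos.
Pure Math.~94 (2017), 53--126.

\bibitem{BLV}
M.~Brion, D.~Luna, Th.~Vust: \emph{Espaces homog\`enes sph\'eriques}.
Invent. Math.~84 (1986), 617--632.

\bibitem{Co}
D.~Cox: \emph{The homogeneous coordinate ring of a toric variety}.
J. Algebraic Geom.~4 (1995), 17--50.

\bibitem{De1}
M.~Demazure: \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de
Cremona}. Ann. Sci. \'Ecole Norm. Sup.~(4) 3 (1970), 507--588.

\bibitem{De2}
M.~Demazure: \emph{Automorphismes et d\'eformations des vari\'et\'es de
Borel}. Invent. Math.~39 (1977), 179--186.

\bibitem{Dy}
E.~Dynkin: \emph{Semisimple subalgebras of semisimple Lie algebras};
\emph{Maximal subgroups of the classical groups}. Amer. Math. Soc.
Transl.~(2) 6 (1957), 111--244; 245--378.

\bibitem{GH}
M.~Ghirlanda, J.~Hausen: \emph{A rank bound for the automorphism group of
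smooth complete varieties of Picard number one}. arXiv:2612.31215.

\bibitem{HHW}
J.~Hausen, C.~Hische, M.~Wrobel: \emph{On torus actions of higher
complexity}. Forum Math. Sigma~7 (2019), e38; arXiv:1802.00417.

\bibitem{HH}
J.~Hausen, T.~Hummel: \emph{The automorphism group of a rational projective
$\KK^*$-surface}. arXiv:2010.06414.

\bibitem{HS}
J.~Hausen, H.~S\"u\ss: \emph{The Cox ring of an algebraic variety with torus
action}. Adv. Math.~225 (2010), 977--1012.

\bibitem{IS}
N.~Ilten, H.~S\"u\ss: \emph{Equivariant vector bundles on $T$-varieties}.
arXiv:1305.0024.

\bibitem{Li}
A.~Liendo: \emph{$\GG_a$-actions of fiber type on affine $T$-varieties}.
J. Algebra~324 (2010), 3653--3665.

\bibitem{MO}
H.~Matsumura, F.~Oort: \emph{Representability of group functors, and
automorphisms of algebraic schemes}. Invent. Math.~4 (1967), 1--25.

\bibitem{Su}
H.~Sumihiro: \emph{Equivariant completion}. J. Math. Kyoto Univ.~14 (1974),
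1--28.

\bibitem{Ti}
D.~Timashev: \emph{Homogeneous spaces and equivariant embeddings}.
Encyclopaedia Math. Sci.~138, Springer, 2011.

\end{thebibliography}

\end{document}
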